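\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}
\def\kkk{\null\hfill $\Box$\smallskip}

\newcommand{\Eh}{{\mathbb E}^3}
\newcommand{\B}{\mathbf B}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\st}{\colon}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}

\title{An Elementary Proof of the Local Rigidity of Ball-Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many closed unit balls of Euclidean $3$-space that have a common interior point intersect in a ball-polyhedron. Bezdek and Nasz\'odi showed that if a ball-polyhedron is simple and standard, then its face lattice and its inner dihedral angles determine it locally, up to congruence. Their proof depends on a rigidity theorem of Izmestiev and Schlenker, which in turn depends on the Morelli--W{\l}odarczyk theorem on stellar moves. We give a short proof that assumes no rigidity theorem. Its main step is to count the negative coefficients of an explicit diagonal quadratic form, which has one variable for each tetrahedron of a Delaunay triangulation of the centers.
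\end{abstract}

\section{Introduction}

Write $\B(c)$ for the closed unit ball with center $c$ in Euclidean $3$-space $\Eh$. A set $P=\B(c_1)\cap\dots\cap\B(c_n)$ with non-empty interior is a {\it ball-polyhedron} \cite{BN06,BLNP07}. The family of balls is always taken to be {\it reduced}, which means that none of them can be left out without enlarging $P$. The boundary of $P$ consists of spherical faces, circular edges and vertices. These notions, and those of {\it simple} and {\it standard} ball-polyhedra, are recalled in Section~\ref{sec:faces}. If an edge lies on the spheres about $c_i$ and $c_j$, then the half-spaces supporting the two balls at a point of the edge form a wedge. Its angle $\alpha_{ij}$ is the {\it inner dihedral angle} of the edge, and
\begin{equation}\label{eq:angle}
|c_i-c_j|=2\cos(\alpha_{ij}/2).
\end{equation}

For convex polyhedra, Stoker conjectured that the combinatorial type and the dihedral angles determine the face angles. This has been proved by Wang and Xie \cite{WX22}; see \cite{GTW26} for a polyhedral proof. For simple and standard ball-polyhedra, Bezdek and Nasz\'odi \cite{BN06} conjectured that the same data determine the body up to congruence. Bezdek \cite{B26} has obtained such a result within the class of so-called basic ball-polyhedra. The local form of the conjecture, which is our subject, was proved in \cite{BN13}, and we know of no other proof of it.

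The argument of \cite{BN13} has two parts. First, the farthest-point Delaunay cells of the centers whose circumcenters lie in $P$ are shown to form a polyhedron bounded by a triangulated sphere. This uses the nerve of the faces and a duality theorem for ball-polyhedra. Second, this polyhedron, which need not be convex, is infinitesimally rigid by a theorem of Izmestiev and Schlenker \cite{IS10}. Most of the difficulty lies in that theorem. It is proved by following the signature of the Hessian of the discrete Hilbert--Einstein function along a sequence of moves between triangulations. The proof calls on the Schl\"afli formula, Dehn's rigidity theorem, and the theorem of Morelli and W{\l}odarczyk that any two triangulations of a convex polyhedron are connected by stellar moves.

We keep the idea of \cite{BN13} to use the Delaunay cells with circumcenter in $P$, and the idea of \cite{IS10} to derive rigidity from a definite quadratic form on a triangulation of the whole convex hull. Our contribution is a direct proof of definiteness, by linear algebra on one fixed triangulation. The resulting statement applies to an arbitrary set of tetrahedra, so the duality theorem and the nerve are not needed either. Beyond elementary geometry, we take for granted only the existence of a Delaunay triangulation.

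Several ingredients have antecedents, although no result of the following papers is used. Our bilinear form is Brion's sum for piecewise polynomials on a simplicial fan \cite{Br97}, evaluated at one point. Evaluations of this kind are also used to compute signatures in \cite{LR26}, and Lemma~\ref{lem:positive} is an inequality of Hodge--Riemann type (cf.\ \cite{Mc93}). The numbers in Lemma~\ref{lem:signs}(ii) are a version of the matrix entries of Lov\'asz \cite{Lo01} and Izmestiev \cite{Iz10}. Placing the origin just outside the polyhedron, which turns that matrix into a weighted Laplacian, is akin to the use of convex caps in \cite{Iz07,Sc07}.

\section{Main Result}

Following \cite{BN13}, a standard ball-polyhedron $P$ is called {\it locally rigid with respect to its inner dihedral angles} if, for some $\varepsilon>0$, it is congruent to every standard ball-polyhedron $P'$ of the following kind: there is an isomorphism between the face lattices of $P$ and $P'$ under which corresponding edges have equal inner dihedral angles and corresponding faces are within Hausdorff distance $\varepsilon$.

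\begin{theorem}\label{thm:main}{\rm (Bezdek--Nasz\'odi, \cite{BN13})}
Every ball-polyhedron in $\Eh$ that is both simple and standard is locally rigid with respect to its inner dihedral angles.
\end{theorem}

Section~\ref{sec:faces} collects the facts about faces that we need. Section~\ref{sec:tools} contains the new argument, and Section~\ref{sec:proof} applies it to ball-polyhedra.

\section{The Faces of a Ball-Polyhedron}\label{sec:faces}

Let $C=\{c_1,\dots,c_n\}$ be the set of centers of $P$, and let square brackets denote convex hulls. The {\it faces} of $P$ are the sets $F_i=P\cap\bd\B(c_i)$. Its {\it edges} are the components of the sets $F_i\cap F_j$, $i\ne j$, that are not single points, and its {\it vertices} are the points lying on three or more faces. We call $P$ {\it simple} if each vertex is on exactly three edges. We call it {\it standard} if $n\geq4$ and its vertices, edges and faces, together with $\emptyset$ and $P$, form a lattice under inclusion. In that case two distinct faces that meet do so in a single vertex or a single edge. See \cite{BLNP07,KMP10} for a detailed treatment.

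As the family is reduced, for each $i$ some point $x$ lies in all the balls except $\B(c_i)$. Then $c_i$ is the only center farthest from $x$, so
\begin{itemize}
\item[(A)] every $c_i$ is a vertex of $[C]$.
\end{itemize}
A segment from $x$ to an interior point of $P$ crosses $\bd\B(c_i)$ in the interior of all the other balls. Hence $F_i$ has interior points relative to its sphere. It is also spherically convex, being an intersection of caps smaller than hemispheres. Thus the faces are closed topological disks that tile $\bd P$.

Now let $P$ be simple and standard. No edge is a full circle, since the two faces along it would be whole caps covering $\bd P$. So each face is bounded by a cycle of edges, and faces and edges alternate around each vertex. This gives the following.
\begin{itemize}
\item[(B)] The vertices and edges of $P$ form a connected graph, and every face contains a vertex.
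\item[(C)] Each vertex is on exactly three faces, any two of which share an edge. Consequently, every non-empty set $F_i\cap F_j$, $i\neq j$, is a single edge.
\end{itemize}

\section{Infinitesimal Motions, Barycentric Coordinates, a Quadratic Form}\label{sec:tools}

In this section $c_1,\dots,c_n$ are the vertices of an arbitrary $3$-dimensional convex polyhedron $K$, and $\TT$ is the set of tetrahedra of a face-to-face triangulation of $K$ with no further vertices. Given velocity vectors $q_1,\dots,q_n$ at these points, put
\begin{equation}\label{eq:a}
a_{ij}=(c_i-c_j)\cdot(q_i-q_j).
\end{equation}
For $\SC\subseteq\TT$, we say that an edge of the triangulation is {\it enclosed} by $\SC$ if it is not contained in $\bd K$ and all tetrahedra containing it belong to $\SC$. We are going to prove the following form of the theorem of Izmestiev and Schlenker \cite{IS10}.

\begin{theorem}\label{thm:enclosed}
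Let $\SC\subseteq\TT$. Suppose that $a_{ij}=0$ whenever $[c_i,c_j]$ is an edge of a member of $\SC$ and is not enclosed by $\SC$. Then $a_{ij}=0$ for the enclosed edges as well.
\end{theorem}

Fix a facet $\Phi$ of $K$. Choose a point $o$ that is on the outer side of the plane of $\Phi$, on the inner side of all other facet planes, and on no plane spanned by three vertices of $K$. Such points form a non-empty open set. We take $o$ as the origin, which does not affect the numbers $a_{ij}$.

For $\tau\in\TT$, let $\lambda_i(\tau)$ be the barycentric coordinate of $o$ with respect to $\tau$ at the vertex $c_i$, and let $\lambda_i(\tau)=0$ if $c_i\notin\tau$. Thus $\lambda_1,\dots,\lambda_n$ are real functions on the finite set $\TT$, and
\begin{equation}\label{eq:bary}
\sum_i\lambda_i=1,\qquad \sum_i\lambda_ic_i=0.
\end{equation}
By the choice of $o$, we have $\lambda_i(\tau)\neq0$ if $c_i\in\tau$. For real functions $f,g$ on $\TT$, define
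\[
\form{f}{g}=\sum_{\tau\in\TT}w(\tau)f(\tau)g(\tau),
\qquad\text{where}\qquad
w(\tau)=\frac{1}{\vol(\tau)\prod_{c_i\in\tau}\lambda_i(\tau)}.
\]

\begin{lemma}\label{lem:signs}
Let $i\neq j$.
\begin{itemize}
\item[(i)] If $[c_i,c_j]\not\subset\bd K$, then $\form{\lambda_i\lambda_j}{\lambda_k}=0$ for all $k$.
\item[(ii)] If $[c_i,c_j]\not\subset\Phi$, then $\form{\lambda_i}{\lambda_j}\geq0$. The inequality is strict if, in addition, $[c_i,c_j]$ is an edge of $K$.
\end{itemize}
\end{lemma}

\proof
Put $\mu_k=\form{\lambda_i\lambda_j}{\lambda_k}$. By (\ref{eq:bary}),
\begin{equation}\label{eq:mu}
\sum_k\mu_k=\form{\lambda_i}{\lambda_j},\qquad\sum_k\mu_kc_k=0.
\end{equation}
Let $k\neq i,j$. Only tetrahedra of the form $\tau=[c_i,c_j,c_k,c_l]$ contribute to $\mu_k$, and each contributes
\[
\frac1{\vol(\tau)\lambda_l(\tau)}=\pm\frac1{\vol[o,c_i,c_j,c_k]}.
\]
The sign is positive exactly when $o$ and $\tau$ are on the same side of the plane of $[c_i,c_j,c_k]$. The two contributions at an interior triangle therefore cancel. So $\mu_k=0$ unless $[c_i,c_j,c_k]$ is a boundary triangle of the triangulation, and $\mu_k>0$ if it is a boundary triangle not contained in $\Phi$.

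If $[c_i,c_j]$ is not a boundary edge of the triangulation, then (\ref{eq:mu}) leaves $\mu_ic_i+\mu_jc_j=0$. Since $c_i$ and $c_j$ are linearly independent, all $\mu_k$ vanish, and so does $\form{\lambda_i}{\lambda_j}$. This proves (i), and also (ii) for such pairs.

It remains to consider a boundary edge $[c_i,c_j]\not\subset\Phi$. It lies in two boundary triangles $[c_i,c_j,c_k]$ and $[c_i,c_j,c_l]$, neither contained in $\Phi$. Write the plane of the first as $p\cdot x=1$, so that $p\cdot x\leq1$ on $K$. By (\ref{eq:mu}),
\[
\form{\lambda_i}{\lambda_j}=\sum_r\mu_r(1-p\cdot c_r)=\mu_l(1-p\cdot c_l)\geq0.
\]
At an edge of $K$ the two triangles are not coplanar, and the inequality is strict.
\kkk

We shall use twice the following identity of Lagrange, for real numbers $\beta_i$ and vectors (or real numbers) $x_i,y_i$. It is checked by expanding the left side.
\begin{equation}\label{eq:lagrange}
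\sum_{i<j}\beta_i\beta_j(x_i-x_j)\cdot(y_i-y_j)
=\Big(\sum_i\beta_i\Big)\Big(\sum_i\beta_i\,x_i\cdot y_i\Big)-\Big(\sum_i\beta_ix_i\Big)\cdot\Big(\sum_i\beta_iy_i\Big).
\end{equation}

\begin{lemma}\label{lem:positive}
If $f\neq0$ and $\form{f}{\lambda_k}=0$ for all $k$, then $\form ff>0$.
\end{lemma}

\proof
Let $m$ be the number of vertices of $K$ outside $\Phi$, and let $\NN=\{\tau\in\TT\st w(\tau)<0\}$. We show that $|\NN|\leq m$, and that the span of the $\lambda_k$ already contains an $m$-dimensional negative definite subspace.

Let $\tau\in\NN$. Then one of its four barycentric coordinates, say $\lambda_i(\tau)$, differs in sign from the other three. Hence the point $\sum_{j\neq i}\lambda_j(\tau)c_j\big/\sum_{j\neq i}\lambda_j(\tau)$ is in the relative interior of the triangle of $\tau$ opposite to $c_i$. By (\ref{eq:bary}) it is a multiple of $c_i$. So the line through $o$ and $c_i$ enters the interior of $\tau$ at $c_i$. As $c_i$ is a vertex of $K$, this line can enter $K$ from $c_i$ in only one direction, and therefore $c_i$ determines $\tau$. Moreover, $c_i\notin\Phi$. Otherwise $sc_i$ would be cut off from $K$ by the plane of $\Phi$ for $s<1$, and by any other facet plane through $c_i$ for $s>1$. Thus $|\NN|\leq m$.

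Next, write the plane of $\Phi$ as $u\cdot x=1$ and put $\ell_i=u\cdot c_i\geq1$. By (\ref{eq:bary}), $\sum_i\ell_i\lambda_i=0$. For real numbers $t_1,\dots,t_n$ with $t_i=0$ whenever $c_i\in\Phi$, let $h=\sum_it_i\ell_i\lambda_i$. Apply (\ref{eq:lagrange}) with $\beta_i=\ell_i\lambda_i(\tau)$ and $x_i=y_i=t_i$, multiply by $w(\tau)$, and sum over $\tau$. The result is
\[
\form hh=-\sum_{i<j}\ell_i\ell_j\form{\lambda_i}{\lambda_j}(t_i-t_j)^2.
\]
Pairs within $\Phi$ contribute nothing. So, by Lemma~\ref{lem:signs}(ii), $\form hh<0$ unless $t_i=t_j$ along every edge of $K$, that is, unless all $t_i$ are zero. The functions $h$ therefore form an $m$-dimensional negative definite space $H$.

On the functions that vanish on $\NN$ the form is positive definite. Hence restriction to $\NN$ is an injective linear map $H\to\mathbb R^{\NN}$, and since $|\NN|\leq m$, it is onto. Choose $h\in H$ that agrees with $f$ on $\NN$. As $\form fh=0$,
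\[
\form ff=\form{f-h}{f-h}-\form hh\geq0,
\]
with equality only if $f-h=0$ and $h=0$.
\kkk

\noindent{\bf Proof of Theorem~\ref{thm:enclosed}:\ \ }
Put
\[
f=\sum_{\substack{i<j\\ [c_i,c_j]\ \text{enclosed}}}a_{ij}\lambda_i\lambda_j,
\qquad g=\sum_k(c_k\cdot q_k)\lambda_k .
\]
By Lemma~\ref{lem:signs}(i), $\form f{\lambda_k}=0$ for all $k$. A tetrahedron outside $\SC$ has no enclosed edge, so $f=0$ on $\TT\setminus\SC$. On $\SC$, the hypothesis together with (\ref{eq:lagrange}) and (\ref{eq:bary}) gives
\[
f=\sum_{i<j}\lambda_i\lambda_j(c_i-c_j)\cdot(q_i-q_j)=g.
\]
Thus $f^2=fg$ on all of $\TT$, and $\form ff=\form fg=0$. By Lemma~\ref{lem:positive}, $f=0$.

Now fix $\tau\in\SC$ and let $o$ vary. The expression $\sum_{i<j}a_{ij}\lambda_i(\tau)\lambda_j(\tau)$ is a polynomial in $o$. We have shown that it vanishes on a non-empty open set, so it vanishes identically. Its value at the midpoint of an edge $[c_i,c_j]$ of $\tau$ is $a_{ij}/4$.
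\kkk

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $P$ be a simple and standard ball-polyhedron with set of centers $C$. Let $E$ be the set of pairs $ij$, $i\ne j$, with $F_i\cap F_j\neq\emptyset$. By (C), these pairs correspond to the edges of $P$. We call $q=(q_1,\dots,q_n)$ a {\it flex} if the numbers (\ref{eq:a}) vanish for all $ij\in E$.

An {\it infinitesimal motion} is a vector field $M(x)=y\times x+z$. It is determined by its values at three non-collinear points. We say that $q$ is {\it trivial on} $X\subseteq C$ if some infinitesimal motion $M$ satisfies $M(c_i)=q_i$ for all $c_i\in X$. For the vertex set of a triangle or a tetrahedron, this holds exactly when $a_{ij}=0$ on all of its edges.

For $x\in\Eh$, let $C(x)$ be the set of centers farthest from $x$. Note that $C(y)\subseteq C(x)$ for all $y$ near $x$, and that $C(x)=\{c_i\st x\in F_i\}$ for $x\in\bd P$. The set
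\[
W_{ij}=\{x\in\Eh\st c_i,c_j\in C(x)\}
\]
is a closed convex subset of the bisector plane of $c_i$ and $c_j$, and
\begin{equation}\label{eq:wall}
W_{ij}\cap\bd P=F_i\cap F_j.
\end{equation}

We recall the {\it farthest-point Delaunay triangulation} (see, e.g., \cite{DRS10}). If $C$ is not coplanar, then the polytopes $[C(x)]$ form a face-to-face subdivision of $[C]$; they are the projections of the upper faces of the convex hull of the points $(c_i,|c_i|^2)$. Like any polyhedral subdivision, it can be refined to a triangulation $\TT$ without new vertices. The vertices of each $\tau\in\TT$ then belong to $C(z_\tau)$, where $z_\tau$ is the circumcenter of $\tau$.

Finally, put $\Gamma=\{x\in P\st |C(x)|\geq3\}$.

\begin{lemma}\label{lem:local}
Every flex is trivial on $C(x)$ for each $x\in\Gamma$.
\end{lemma}

\proof
If $x\in\bd P$, then by (C) the set $C(x)$ consists of three points, all pairs of which are in $E$, and we are done.

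Suppose next that $C(x)$ is not coplanar. In view of (A), we may use Theorem~\ref{thm:enclosed} with $K=[C]$ and $\SC=\{\tau\in\TT\st z_\tau\in P\}$. To check its hypothesis, let $[c_i,c_j]$ be an edge of some $\tau\in\SC$ that is not enclosed. The convex set $W_{ij}$ contains the point $z_\tau$ of $P$. It also contains a point outside $P$. Indeed, if the edge belongs to a tetrahedron $\sigma\notin\SC$, then $z_\sigma$ is such a point. Otherwise the edge lies in a supporting plane of $K$, with outer normal $\nu$, say, and then $z_\tau-s\nu\in W_{ij}$ for all $s\geq0$. Thus $W_{ij}$ meets $\bd P$. By (\ref{eq:wall}), $ij\in E$, and so $a_{ij}=0$.

By Theorem~\ref{thm:enclosed}, the flex is trivial on the vertex set of every member of $\SC$. The convex polyhedron $[C(x)]$ is triangulated by members of $\SC$, and two of these that share a triangle have the same infinitesimal motion. Hence the flex is trivial on $C(x)$.

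In the remaining case $x\in\inter P$ and $C(x)$ spans a plane. Move $x$ perpendicularly to this plane until, for the first time, it reaches $\bd P$ or a center off the plane becomes farthest. The point $y$ so reached falls under one of the two previous cases, and $C(x)\subseteq C(y)$.
\kkk

\begin{lemma}\label{lem:global}
Every flex is trivial on $C$.
\end{lemma}

\proof
By (A), no three centers are collinear. So for $x\in\Gamma$, Lemma~\ref{lem:local} gives a unique infinitesimal motion $M_x$ that agrees with the flex on $C(x)$. Since $C(y)\subseteq C(x)$ for $y$ near $x$, the map $x\mapsto M_x$ is locally constant on $\Gamma$.

Let $e=F_i\cap F_j$ be an edge of $P$ with endpoints $v,v'$. The planar compact convex set $W_{ij}\cap P$ has the circular arc $e$ on its relative boundary. The rest of that boundary is an open arc from $v$ to $v'$, which lies in $\inter P$ by (\ref{eq:wall}). Each point of this arc has a third farthest center, as otherwise it would be in the relative interior of $W_{ij}\cap P$. So $v$ and $v'$ are joined within $\Gamma$, and $M_v=M_{v'}$. By (B), all vertices $v$ of $P$ have the same $M_v$, and the sets $C(v)$ cover $C$.
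\kkk

We finish with the usual averaging argument (see, e.g., \cite{CW10}). For $X=(x_1,\dots,x_n)$, consider the linear system
\begin{equation}\label{eq:system}
(x_i-x_j)\cdot(q_i-q_j)=0\qquad(ij\in E)
\end{equation}
in the unknowns $q_i$. By Lemma~\ref{lem:global}, its solution space is $6$-dimensional for $X=(c_1,\dots,c_n)$. The rank of a matrix does not drop under small perturbations. So, for $X$ in a neighborhood $U$ of $(c_1,\dots,c_n)$, the only solutions are those in the $6$-dimensional space given by infinitesimal motions. These satisfy (\ref{eq:system}) for {\it all} pairs $i,j$.

Let $P'$ be as in the definition of local rigidity, and let $c_i'$ be the center of its face corresponding to $F_i$. The face $F_i$ contains four non-coplanar points, and the circumcenter of four such points depends continuously on them. Hence, if $\varepsilon$ is small enough, each $c_i'$ is so close to $c_i$ that the midpoints $x_i=(c_i+c_i')/2$ form a configuration in $U$. With $q_i=c_i'-c_i$ we have
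\[
|c_i'-c_j'|^2-|c_i-c_j|^2=2(x_i-x_j)\cdot(q_i-q_j).
\]
By (\ref{eq:angle}), the left side vanishes for $ij\in E$. So $q$ solves (\ref{eq:system}), and both sides vanish for all $i,j$. The map $c_i\mapsto c_i'$ therefore extends to an isometry of $\Eh$, which carries $P$ onto $P'$. This proves Theorem~\ref{thm:main}.
\kkk

\end{document}
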